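# Goldstone modes, position swapping and in-plane stability of pancake mixtures of dipolar and non-dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a mixture of a dipolar and a non-dipolar Bose-Einstein condensate in the infinite-pancake geometry, keeping all in-plane momenta. Earlier numerical work on the axial modes reported a third Goldstone mode that hardens on mixing, and a jump of the spectrum when the species exchange positions. Within mean-field theory we prove that a stable state has exactly two zero-energy modes, at zero temperature and in the finite-temperature Popov equations. The third mode is a tunnelling mode. We obtain its exponent and its hardening threshold in closed form at high density. The jump never occurs between laterally uniform ground states. At high density it is replaced by a lateral-separation window with a universal boundary and a triple point, both given explicitly. For negative dipolar strength no branch of a stable state has a roton. For positive strength we find the necessary and sufficient condition for a uniform layer, mixed or sandwiched, to be stable at all densities.

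## I. INTRODUCTION

The dipole-dipole interaction makes the energy of a condensate depend on the direction in which its density varies. Its strength $\varepsilon_{dd}$ relative to the contact interaction can be tuned, and reversed in sign, by rotating the polarizing field [1]. In a flat layer polarized along its normal, it only renormalizes the contact coupling. Any in-plane modulation, however, probes its nonlocal part.

Dipolar mixtures, now realized experimentally [2], combine this anisotropy with phase separation [3]. Kaur and Suthar [4] computed the spectrum of a dipolar and a non-dipolar species in an infinite pancake at zero in-plane momentum. They found three zero-energy modes in the sandwich state, one of which hardens as $\varepsilon_{dd}$ or the temperature increases. They also found a discontinuity when the inner and outer species swap. The third Goldstone mode of a sandwich was proposed by Roy, Gautam and Angom [5], who noted its resemblance to a double-well mode. One component can indeed act as a Josephson barrier for the other [6].

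Finite in-plane momenta have been treated numerically and variationally for miscible layers [7,8], and Rosensweig patterns have been predicted at a dipolar interface [9]. Rigorous results exist for contact mixtures in finite traps. They include uniqueness in the miscible regime [10] and sharp-interface limits [11,12], in which the interface tension [13] selects the shape. Goldman and Merlet [12] identified the crossover at nearly equal intraspecies couplings. They proved that a core-shell state wins for sufficiently large asymmetry, without locating the threshold.

Here we treat the model of Ref. [4] analytically, for arbitrary masses and populations. Theorems 1 and 4 correct the Goldstone count and give the law of hardening. Theorems 2 and 3 replace the discontinuity by a phase diagram. Theorem 5 settles the in-plane stability of dense layers for $\varepsilon_{dd}>0$.

Section II sets up the equations and proves two lemmas. Section III treats zero temperature, finite temperature and the dispersion relations. Section IV concludes.

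## II. INFINITE PANCAKE REGIME AT ARBITRARY IN-PLANE MOMENTUM

### A. Bogoliubov equations

Species 1 is dipolar and polarized along $z$. The contact couplings $U_1,U_2,U_{12}$ are positive, and $-1/2<\varepsilon_{dd}<1$. As in Ref. [4], both species feel the potential $m_1\omega_{1z}^2z^2/2$. At axial momentum $p$ and in-plane momentum $q$, the interaction within species 1 is

$$
g_1-C_{dd}P_q,\qquad g_1=(1+2\varepsilon_{dd})U_1,\qquad C_{dd}=3\varepsilon_{dd}U_1,\qquad P_q=\frac{q^2}{q^2+p^2}. \tag{1}
$$

We write $g_{11}=g_1$, $g_{22}=g_2=U_2$ and $g_{12}=U_{12}$.

We measure lengths in a unit $R$, energies in $m_1\omega_{1z}^2R^2/2$, and couplings in $U_2$. Put $h=\hbar/(m_1\omega_{1z}R^2)$ and $d_k=m_1/m_k$, so that $\hbar\omega_{1z}=2h$. The *dense limit* is $h\to0$, in which physical areal densities grow as $h^{-3/2}$.

A profile $\psi=(\psi_1,\psi_2)(z)$ has densities $n_k=|\psi_k|^2$, areal densities $N_k=\int n_k\,dz$, and energy per area

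$$
E[\psi]=\int\Big[\sum_k\big(h^2d_k|\psi_k'|^2+z^2n_k\big)+\tfrac12\sum_{kl}g_{kl}n_kn_l\Big]dz. \tag{2}
$$

For a general state, the energy per area is the in-plane average of

$$
E+\sum_kh^2d_k\int|\nabla_\perp\psi_k|^2dz-\frac{C_{dd}}2\int n_1Pn_1\,dz, \tag{3}
$$

where $P$ is the Fourier multiplier in Eq. (1). We distinguish four notions.

- A *flat state* is a positive, decaying solution of $H_k\psi_k=0$, where $H_k=-h^2d_k\partial_z^2+W_k$ and $W_k=z^2-\mu_k+\sum_lg_{kl}n_l$.
- An *axial minimizer* is a nonnegative minimizer of $E$ at fixed $N=(N_1,N_2)$. Its energy is $e(N)$. This is the object sought in Ref. [4].
- An *equilibrium profile* is a nonnegative global minimizer of $\Omega=E-\sum_k\mu_kN_k$.
- A *flat ground state* is a flat state whose energy equals the infimum of (3) over all laterally periodic states, of any period, with the same mean $N$.

The Bogoliubov equations about a flat state are $L_+f=\omega s$ and $L_-s=\omega f$. Here $f$ and $s$ are the amplitude and phase fluctuations, and

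$$
\begin{aligned}
L_-(q)&=\mathrm{diag}(H_k+h^2d_kq^2),\\
L_+(q)&=L_-(q)+2(\psi_kg_{kl}\psi_l)-2C_{dd}\,\mathrm{diag}(\psi_1P_q\psi_1,\,0).
\end{aligned}\tag{4}
$$

The values $\omega_1^2(q)\le\omega_2^2(q)\le\dots$ are the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$. An omitted argument means $q=0$.

Integration by parts and differentiation of $H_k\psi_k=0$ give

$$
\langle\psi_k\varphi,H_k\psi_k\varphi\rangle=h^2d_k\int n_k\varphi'^2\,dz,\qquad L_+\psi'=-2z\psi. \tag{5}
$$

Thus $L_-(q)>0$ for $q>0$. A flat state is therefore *stable*, meaning that all frequencies are real, exactly when $L_+(q)\ge0$ for all $q>0$. Letting $q\to0$ shows that stability requires $L_+\ge0$. Equilibrium profiles satisfy this condition, because $2L_+$ is the Hessian of $\Omega$.

The substitution $f_2\to-f_2$ makes the off-diagonal entries of $L_+$ negative. By the Perron-Frobenius theorem, its lowest eigenvalue is simple and the eigenfunction has $f_1>0>f_2$.

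### B. Flat ground states

**Lemma 1.** *(a) A flat ground state is an equilibrium profile. For $\varepsilon_{dd}\le0$, every equilibrium profile containing both species is a flat ground state. (b) An equilibrium profile is the only axial minimizer with its areal densities. In particular, it is even in $z$.*

*Proof.* (a) Fill stripes of widths proportional to $L$ with finitely many different profiles, interpolating over unit distances. As $L\to\infty$, the interpolation and the lateral kinetic energy cost $O(1/L)$ per area. The last term of (3) also vanishes, by dominated convergence, since $P_{q/L}\to0$. Hence the infimum of (3) is at most the convex envelope of $e$.

At a flat ground state, $e$ must therefore touch its envelope. The slopes $\mu_k$ of a supporting plane make the state a minimizer of $\Omega$.

Conversely, for $\varepsilon_{dd}\le0$ the last two terms of (3) are nonnegative. Averaging $E\ge\min\Omega+\sum_k\mu_kN_k$ over the plane proves the claim.

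(b) We use the standard maximum-minimum rearrangement. Let $\chi$ be another axial minimizer, so that it also minimizes $\Omega$. Relabelling if necessary, assume $N_1>0$. Define

$$
A=(\max(\psi_1,\chi_1),\min(\psi_2,\chi_2)),\qquad \tilde A=(\min(\psi_1,\chi_1),\max(\psi_2,\chi_2)).
$$

Passing from $(\psi,\chi)$ to $(A,\tilde A)$ preserves the sum of all single-species terms and does not increase the sum of the terms $g_{12}n_1n_2$. So $A$ also minimizes $\Omega$ and solves the stationary equations.

The difference $u=A_1-\psi_1\ge0$ then satisfies

$$
-h^2d_1u''+v(z)u=g_{12}\psi_1(\psi_2^2-A_2^2)\ge0,
$$

with $v$ locally bounded. Since $\psi_1$ and $\chi_1$ have equal norms, they agree somewhere, and $u$ vanishes there. The strong maximum principle gives $u\equiv0$, and hence $A_2=\psi_2$. Thus $\chi_1\le\psi_1$ and $\psi_2\le\chi_2$, and equality of the norms gives $\chi=\psi$. Taking $\chi(z)=\psi(-z)$ proves evenness. ∎

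### C. Dense limit

Let $F(z,\psi)\ge0$ be $\sum_k(z^2-\mu_k)n_k+\frac12\sum_{kl}g_{kl}n_kn_l$ minus its minimum over $\psi$. Its nonnegative zeros are the Thomas-Fermi (TF) values.

Assume $g_{12}^2\ne g_1g_2$. At each $z$ there is then either one zero, or two zeros that are the pure phases. In the latter case a *wall* is a profile $\Psi(t)$ joining the two. The tension $\sigma(z)$ is the infimum over walls of

$$
\int\Big[\sum_kd_k\Psi_k'^2+F(z,\Psi)\Big]dt. \tag{6}
$$

For even profiles, $\Omega/2$ equals a constant plus

$$
I[\psi]=\int_0^\infty\Big[\sum_kh^2d_k\psi_k'^2+F\Big]dz.
$$

**Lemma 2.** *Consider equilibrium profiles with $h\to0$ and convergent $g_{kl},\mu_k$. If $z_h\to z_0$, a subsequence of $\psi(z_h+ht)$ converges locally in $C^1$. The limit is either a constant zero of $F(z_0,\cdot)$ or a wall that minimizes (6) under compactly supported perturbations.*

*Proof.* At a maximum of a nonzero $\psi_k$ we have $W_k\le0$, so $g_kn_k\le\mu_k$ everywhere. The rescaled equations then give local compactness in $C^1$, and minimality passes to the limit $\Psi$.

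On $[-T,T]$, compare $\Psi$ with a constant zero of $F$, interpolated linearly on the two unit end intervals. This bounds (6) independently of $T$. Since $\Psi'$ is bounded, $\Psi$ tends to a zero of $F$ at each end. If the two limits coincide, the cost of the comparison tends to zero, and $\Psi$ is constant. ∎

Consequently $\psi$ converges uniformly to the TF profile on compact sets where the zero is unique. By Fatou's lemma, walls separated by distances much larger than $h$ contribute additively to $I$, each at least $h\sigma+o(h)$. Beyond the TF edge the profiles decay uniformly, because $W_k\ge z^2-\mu_k$.

There is a matching upper bound. Take a piecewise pure profile of zeros of $F$ with finitely many jumps $y_i>0$. Insert nearly optimal walls at the jumps, and replace the square root at the outer edge by a linear ramp of width $h^{2/3}$. The edge costs $O(h^2\ln h^{-1})$, so

$$
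I=h\sum_i\sigma(y_i)+o(h). \tag{7}
$$

## III. RESULTS AND DISCUSSIONS

For illustration we evaluate our formulas for the Cr-Rb parameters of Ref. [4]. These are $m_2/m_1=87/52$, $a_1=5$ nm, $a_2=10$ nm, and $a_{12}=7$ or $12$ nm. The letter $c$ denotes positive constants independent of $h$.

### A. Low-lying modes at zero temperature

#### 1. Hardening of the third mode

Let $g_1<\min(g_2,g_{12})$, so that the dipolar species occupies the center. Define

$$
D=g_1g_2-g_{12}^2,\qquad \beta=\frac{g_{12}}{g_1}-1,\qquad \Delta=\frac{g_{12}}{g_1}\mu_1-\mu_2 .
$$

Where only species 1 is present, the TF potential of species 2 is $W_2=\Delta-\beta z^2$. Minimizing $F$ gives the familiar two-species profiles [14].

For $D<0$, pure species 1 fills $|z|<b$ and pure species 2 fills $b<|z|<\sqrt{\mu_2}$. The wall position follows from $(\mu_1-b^2)/\sqrt{g_1}=(\mu_2-b^2)/\sqrt{g_2}$, and $\Delta>\beta b^2$.

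For $D>0$, species 1 fills $|z|<r$, with $r^2=(g_2\mu_1-g_{12}\mu_2)/(g_2-g_{12})$. Species 2 fills $b<|z|<\sqrt{\mu_2}$, with $b^2=\max(\Delta,0)/\beta$.

In both cases the TF value of $W_k$ is strictly positive outside the closed support of species $k$.

**Theorem 1.** *Let $D\neq0$. Consider equilibrium profiles with $h\to0$ and convergent $\mu_k$, with both species present in the limit. Then $\omega_1=\omega_2=0$ and*

$$
h\ln\omega_3\to-S,\qquad h\ln\omega_j\to0\quad\text{for each } j\ge4 . \tag{8}
$$

*Here $S=0$ if $\Delta\le0$. Otherwise*

$$
S=\frac{\Delta}{2\sqrt{\beta d_2}}\Big(\arcsin\tau+\tau\sqrt{1-\tau^2}\Big),\qquad\tau=b\sqrt{\beta/\Delta}. \tag{9}
$$

*If $U_{12}<U_2$, then $S>0$ exactly for $\varepsilon_{dd}<\varepsilon_H$, where*

$$
1+2\varepsilon_H=\frac{U_{12}^2+U_{12}(U_2-U_{12})w^2}{U_1U_2},\qquad w=\frac{U_{12}N_1}{U_{12}N_1+U_2N_2}. \tag{10}
$$

*Proof.* Write $X\gtrsim Y$ for $X\ge e^{-o(1)/h}Y$. Let $\ell_1=\ell_2=0<\ell_3\le\dots$ be the eigenvalues of $L_-$, and let $\ell_+$ be the lowest eigenvalue of $L_+$. Since $L_+-L_-$ is uniformly bounded, the min-max principle gives

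$$
\ell_+\ell_j\le\omega_j^2\le\ell_j\big(\ell_j+O(1)\big). \tag{11}
$$

We first find the exponential order of $\ell_j$, as in linear tunnelling theory [15]. We then show that $\ell_+\gtrsim1$.

*Decay of the profiles.* The function $y=h\psi_k'/\psi_k$ obeys

$$
hy'=W_k/d_k-y^2 .
$$

It is uniformly bounded on bounded sets, since a larger solution would diverge within a distance $O(h)$. Hence $h\ln\psi_k$ is uniformly Lipschitz there. By Lemma 2 it tends to zero on the TF support.

Beyond the outer end of that support, $\psi_k$ is convex and decays, so $y<0$. Integrated inward, the equation drives $y$ to $-\sqrt{W_k/d_k}$. In the central barrier, evenness gives $y(0)=0$. Integrated outward, the equation drives $y$ to $+\sqrt{W_2/d_2}$ on $(0,b)$.

Thus $-h\ln\psi_k$ converges locally uniformly to $s_k(z)$, the integral of $\sqrt{W_k/d_k}$ from the support to $z$. In particular,

$$
s_2(0)=\int_0^b\sqrt{(\Delta-\beta z^2)/d_2}\;dz=S .
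$$

*Spectrum of $L_-$.* We use Muckenhoupt's theorem [16]. Among functions with $\varphi(z_0)=0$, the best constant in $\int_{z_0}^{z_1}n\varphi^2\le\text{const}\int_{z_0}^{z_1}n\varphi'^2$ lies between $B$ and $4B$, where

$$
B=\sup_{z_0<\zeta<z_1}\ \int_{z_0}^{\zeta}\frac{dz}{n}\int_{\zeta}^{z_1}n\,dz . \tag{12}
$$

Choose $z_0\ge0$ in the support of species $k$. On the half-line, $s_k$ is nondecreasing as one moves away from $z_0$, so $B\lesssim1$ in both directions. The far tail causes no difficulty, because $\psi_k'/\psi_k\le-1$ there. For $f=\psi_k\varphi$, Eq. (5) now gives

$$
\|f\|^2\lesssim\langle f,H_kf\rangle+\varphi(z_0)^2+\varphi(-z_0)^2 . \tag{13}
$$

For species 1 we may take $z_0=0$. Three linear constraints then remove all the point terms, so $\ell_4\gtrsim1$. If $S=0$, we may also take $z_0=0$ for species 2, and $\ell_3\gtrsim1$.

If $S>0$, apply Eq. (12) to $n_2$ on $(0,\infty)$. It gives $B=e^{(2S+o(1))/h}$. The lowest odd eigenvalue of $H_2$ is therefore $e^{-(2S+o(1))/h}$, and it must be $\ell_3$. Trial functions in the bulk give $\ell_j=O(1)$ for every fixed $j$.

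Averaging Eq. (13) over $z_0$ in an interval where $n_k\ge c$ also yields

$$
H_k+c\,n_k\gtrsim1 . \tag{14}
$$

*Lower bound on $L_+$.* For $D>0$ we have $L_+\ge\mathrm{diag}(H_k+cn_k)$, and Eq. (14) suffices.

Let $D<0$. Equation (7) gives $I\le h\sigma(b)+o(h)$. There is therefore exactly one wall $\Psi$ on the half-line, located at some $z_h\to b$. Write $L_+=-h^2\,\mathrm{diag}(d_k)\,\partial_z^2+M(z)$, and set $J=[b-\delta,b+\delta]$ with $\delta$ small.

In the two pure phases, $M$ equals $\mathrm{diag}(2g_1n_1,W_2)$ and $\mathrm{diag}(W_1,2g_2n_2)$, and both are positive definite. By Lemma 2, $M\ge c$ on $[0,b+\delta]$ outside an interval of length $O(h)$ about $z_h$.

Let $\ell_J\ge0$ be the lowest Dirichlet eigenvalue of $L_+$ on $J$, with eigenfunction $f$ normalized by $\max|f|=1$. We claim that $\ell_J\ge ch$, so we may assume $\ell_J<h$.

Away from the wall, $u=\sum_kd_kf_k^2$ obeys $h^2u''\ge cu$. Hence $|f|=O(e^{-c|z-z_h|/h})$, and a subsequence of $f(z_h+ht)$ tends to a nonzero, square-integrable zero mode of the wall's Hessian. This Hessian is nonnegative and annihilates $\Psi'$. By Perron-Frobenius, the limit is a multiple of $\Psi'$ (compare Ref. [17]).

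Pairing the second identity in Eq. (5) with $f$ gives

$$
\ell_J\int_Jf\cdot\psi'\,dz=-2\int_Jz\,f\cdot\psi\,dz+O(e^{-c/h}).
$$

After rescaling, this becomes

$$
\frac{\ell_J}{h}\to\frac{b\,[n_1(b^-)-n_2(b^+)]}{\int|\Psi'|^2dt}>0 . \tag{15}
$$

The sign follows from $g_1n_1(b^-)^2=g_2n_2(b^+)^2$ and $g_1<g_2$. This proves the claim.

On $|z|>b+\delta/2$ we have $\psi_1\to0$ uniformly and $W_1\ge c$. Completing the square in the off-diagonal term gives $L_+\ge\mathrm{diag}(c,H_2+g_2n_2)$ for functions supported there.

Now join the central, wall and outer regions by a smooth quadratic partition of unity. The localization error is $O(h^2)$ and is supported in $\pm J$, away from the walls. There each of the three bounds controls at least $ch$ times the squared norm, so the error is absorbed. With Eq. (14) we obtain $\ell_+\gtrsim1$, and Eq. (11) proves Eq. (8).

*Threshold.* For $D<0$ we always have $S>0$, so let $D>0$. At $\Delta=0$ the TF profiles give

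$$
r^2=\frac{\mu_2D}{g_{12}(g_2-g_{12})},\qquad g_{12}N_1=\tfrac43r\mu_2,\qquad g_{12}N_1+g_2N_2=\tfrac43\mu_2^{3/2}.
$$

Thus $D=g_{12}(g_2-g_{12})w^2$ at this point. At fixed couplings, $w$ depends only on $\mu_1/\mu_2$. Raising $\mu_1$ raises $n_1$ and lowers $n_2$. Therefore $\Delta>0$ exactly when $D<g_{12}(g_2-g_{12})w^2$, which is Eq. (10). ∎

Equation (15) shows that the trap pins the interfaces, so their displacement is not a Goldstone mode. The softness of $\omega_3$ comes from tunnelling of the outer species through the core.

The mode stays exponentially soft on the miscible side of $D=0$. It hardens only when the central hole of species 2 closes, which depends on the populations. A related population dependence of trapped miscibility was found numerically in Ref. [18].

For $a_{12}=7$ nm and $N_1=N_2$, the bulk criterion $D=0$ gives $\varepsilon_{dd}=0.023$, while Eq. (10) gives $\varepsilon_H=0.032$. The finite-density calculation of Ref. [4] places the onset near $0.04$.

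#### 2. Exchange of the inner and outer species

The following statement holds at every density.

**Theorem 2.** *Fix $N_1,N_2>0$ and vary $\varepsilon_{dd}$. Suppose that the axial minimizer, or its spectrum, jumps at some value. Then that value lies in an open interval on which no flat ground state exists.*

*Proof.* Let $\mathcal E$ be the set of $\varepsilon_{dd}$ for which an equilibrium profile with densities $N$ exists.

Along any convergent sequence of $\varepsilon_{dd}$, axial minimizers have bounded energy, and $0\le\mu_kN_k\le2E$. The trap gives compactness. A subsequence therefore converges, uniformly and in $L^2$, to an axial minimizer, and the $\mu_k$ converge too. Minimality of $\Omega$ passes to the limit, so $\mathcal E$ is closed.

At a point of $\mathcal E$ the limit is unique, by Lemma 1(b). The operators (4) then change by perturbations whose norms tend to zero. The Bogoliubov operator has compact resolvent, so its eigenvalues are continuous at that point.

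A jump must thus lie in the open complement of $\mathcal E$. By Lemma 1(a), there is no flat ground state there. ∎

We next compute this interval in the dense limit. Let $U_{12}>U_2$, and let $\varepsilon_s=(U_2/U_1-1)/2$ be the value at which $g_1=g_2$. We call the species with the smaller $g_k$ the core species.

Choose $R$ so that $\max_k\mu_k=1$. The total TF density is then $\rho=1-z^2$ for $|z|<1$, and rescaling Eq. (6) gives $\sigma(z)=\sigma_0\rho^{3/2}$. Define

$$
\lambda=\frac{|g_1-g_2|}{2h\sigma_0}. \tag{16}
$$

In physical units $\lambda=U_1|\varepsilon_{dd}-\varepsilon_s|\,n_0^2R/\gamma_0$, where $n_0$ and $\gamma_0$ are the density and interface tension at the trap center. We write the fraction of atoms in the core species as $(3x-x^3)/2$, with $0<x<1$.

**Theorem 3.** *Let $h\to0$ at fixed $\lambda$, and define*

$$
\Lambda(x)=\frac{15}{2\sqrt{1-x^2}}\times
\begin{cases}
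\dfrac{1+x^2}{x^3(5-x^2)}, & x\le1/\sqrt2,\\[3mm]
\dfrac{1}{(1-x)(1+3x+x^2)}, & x\ge1/\sqrt2 .
\end{cases}\tag{17}
$$

*Flat ground states with limiting composition $x$ can exist only if $\lambda\ge\Lambda(x)$. They then converge to the sandwich with walls at $\pm x$. Conversely, if $\lambda>\Lambda(x)$, there are equilibrium profiles converging to this sandwich, and they are ground states when $\varepsilon_{dd}\le0$.*

*The minimum of $\Lambda$ is $\Lambda(1/\sqrt2)=10$. There the sandwich and the two pure layers form a triple point.*

*Proof. Reduction to walls.* Evaluate $F$ and $I$ at $g_1=g_2=\mu_1=\mu_2=1$. Up to a constant,

$$
\frac\Omega2=I+\int_0^\infty\Big[\tfrac12(g_1-1)n_1^2+\sum_k(1-\mu_k)n_k\Big]dz .
$$

Comparison with a pure layer of the species having $\mu_k=1$ gives $I=O(h)$ and $(1-\mu_k)N_k=O(h)$. If both species survive, we may therefore assume that $(\mu_{\rm outer}-\mu_{\rm core})/(h\sigma_0)$ tends to a finite limit $\nu$.

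By Lemma 2, the number of walls is bounded on each compact subset of $[0,1)$. Along a subsequence, the core species fills a set $X\subset(0,1)$ with locally finite boundary, and the other species fills the rest. Up to an $X$-independent constant, the lower limit of $\Omega/(2h\sigma_0)$ is at least

$$
G[X]=\sum_{y\in\partial X\cap(0,1)}\rho(y)^{3/2}+\int_X(\nu\rho-\lambda\rho^2)\,dz . \tag{18}
$$

By Eq. (7), this value is attained for every finite union of intervals. Truncation near $z=1$ costs arbitrarily little. Hence $X$ minimizes $G$. The functional (18) is the planar, grand-canonical analogue of the one in Ref. [12].

*Only one wall occurs.* Suppose that $X$ lies on the outer side of a wall at $y$. Moving that wall gives

$$
\frac{\partial G}{\partial y}=(1-y^2)\Big[-\frac{3y}{\sqrt{1-y^2}}+\lambda(1-y^2)-\nu\Big].
$$

The bracket is strictly decreasing, so no position is a local minimum. Thus either $X$ is empty and $G=0$, or $X=(0,y)$ with $0<y\le1$ and

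$$
G(y)=(1-y^2)^{3/2}+\nu\Big(y-\frac{y^3}3\Big)-\lambda\Big(y-\frac{2y^3}3+\frac{y^5}5\Big).
$$

Its derivative is $G'(y)=(1-y^2)[\nu-\theta(y)]$, where

$$
\theta(y)=\frac{3y}{\sqrt{1-y^2}}+\lambda(1-y^2).
$$

*Necessity.* The composition forces $y=x$, so $\nu=\theta(x)$. Substitution gives

$$
G(x)=\frac{1+x^2}{\sqrt{1-x^2}}-\frac{2\lambda}{15}x^3(5-x^2), \tag{19}
$$

$$
G(x)-G(1)=\frac{(1-x)^2}{\sqrt{1-x^2}}-\frac{2\lambda}{15}(1-x)^3(1+3x+x^2). \tag{20}
$$

Both must be nonpositive, which gives the two expressions in Eq. (17). The identity

$$
(1+x^2)(1-x)(1+3x+x^2)-x^3(5-x^2)=(1+x)^2(1-2x^2)
$$

shows that the first condition is the stronger one exactly for $x<1/\sqrt2$.

*Sufficiency.* Let $\lambda>\Lambda(x)$, and choose the chemical potentials so that $\nu=\theta(x)$. Then $G(x)<0$ and $G(x)<G(1)$.

The function $\theta'=3(1-y^2)^{-3/2}-2\lambda y$ is strictly convex and positive at both ends. Hence $\theta$ decreases on at most one interval, and $G$ has at most one interior local minimum.

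If $\theta$ increased on $(0,x)$, we would have $G(x)>G(0^+)=1$. If it increased on $(x,1)$, we would have $G(x)>G(1)$. So $x$ lies inside the decreasing interval, and $(0,x)$ is the unique minimizer of (18). The equilibrium profiles converge to it, and Lemma 1(a) applies.

*Triple point.* As a function of $u=x^2\le1/2$, the first branch of $\Lambda$ has logarithmic derivative

$$
\frac1{1+u}-\frac3{2u}+\frac1{5-u}+\frac1{2(1-u)}<0 .
$$

The second branch increases, because its polynomial denominator has derivative $2-4x-3x^2<0$. At $x=1/\sqrt2$ both branches equal $10$, and Eqs. (19) and (20) vanish together. ∎

The boundary (17) is universal, since the masses and $U_{12}$ enter only through the tension. For $\lambda<10$, no composition has a flat ground state. A sandwich first appears at the core fraction $5/(4\sqrt2)\approx0.884$. On the first branch it coexists with a pure layer of the outer species, and on the second with a pure layer of the core species.

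Equal populations correspond to $x=2\sin10^\circ$ and $\Lambda\approx43.8$. The excluded interval of $\varepsilon_{dd}$ then contains

$$
|\varepsilon_{dd}-\varepsilon_s|<43.8\,\frac{\gamma_0}{U_1n_0^2R}
$$

to leading order. For $\varepsilon_s<0$ this boundary is sharp. For $\varepsilon_s>0$, Theorem 5 below excludes still more.

The Cr-Rb parameters with $a_{12}=12$ nm give $\varepsilon_s=0.098$, which matches the position of the discontinuity in Ref. [4]. That discontinuity is thus a consequence of imposing lateral uniformity.

### B. Zero-energy modes at finite temperature

In the Hartree-Fock-Bogoliubov-Popov equations of Refs. [4,5], the noncondensate densities $\tilde n_k$ enter as static potentials:

$$
W_k\to W_k+2g_k\tilde n_k+g_{12}\tilde n_{3-k}.
$$

The relation $H_k\psi_k=0$ still holds. Adding and subtracting the equations for the quasiparticle amplitudes again gives Eq. (4) at $q=0$.

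**Theorem 4.** *At any temperature and density, consider a solution of these equations with two positive condensates, bounded $\tilde n_k$, and $L_+\ge0$. It has exactly two zero-energy axial modes.*

As shown in Sec. II A, the condition $L_+\ge0$ is required for stability against long in-plane waves. It holds automatically for $D\ge0$.

*Proof.* Suppose that $L_-^{1/2}L_+L_-^{1/2}s=0$, and put $f=L_-^{1/2}s$. Then $\langle f,L_+f\rangle=0$.

If $f\ne0$, it is a lowest eigenfunction of $L_+$, and $f_1$ has a strict sign. But $f$ is orthogonal to $(\psi_1,0)\in\ker L_-$, which is a contradiction.

Hence $s\in\ker L_-$. By the first identity in Eq. (5), this kernel is spanned by $(\psi_1,0)$ and $(0,\psi_2)$. ∎

Within these equations, thermal hardening in a stable state is therefore the growth of a gap that is already nonzero. The number of Goldstone modes does not change while both condensates survive.

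### C. In-plane dispersion relations

**Theorem 5.**

*(a) Let $\varepsilon_{dd}\le0$. Every flat state with $L_+\ge0$ is stable, and each branch $\omega_j(q)$ is strictly increasing for $q>0$.*

*(b) Let $\varepsilon_{dd}>0$. If*

$$
U_{12}^2\le(1-\varepsilon_{dd})U_1U_2, \tag{21}
$$

*every flat state is stable at every density. If Eq. (21) fails and $N_1,N_2>0$ are fixed, the axial minimizers have an imaginary frequency at some $q>0$ for all sufficiently small $h$. The same holds for any family of flat states whose energy tends to the TF minimum.*

Equation (21) is the stability condition of a homogeneous mixture, and it served as an estimate for miscible layers in Ref. [8]. The new statement in (b) is its necessity, including for sandwiches that have no mixed bulk.

*Proof.* (a) The numbers $\omega_j^2(q)$ are the min-max values of

$$
\frac{\langle f,L_+(q)f\rangle}{\langle f,L_-(q)^{-1}f\rangle}.
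$$

Since $C_{dd}\le0$ and $P_q$ increases with $q$, the numerator is nonnegative and strictly increasing. The denominator decreases.

(b) We have $0\le P_q\le1$ and $g_1-C_{dd}=(1-\varepsilon_{dd})U_1$. So Eq. (21) implies $L_+(q)\ge L_-(q)>0$.

Now suppose that Eq. (21) fails, and that the states are stable along a sequence $h\to0$. Their energy tends to the TF minimum, which bounds the potential terms from below. Hence the axial kinetic energy $K=\sum_kh^2d_k\int\psi_k'^2$ tends to zero. We use two test functions.

*Bending of the layer.* Take $f=\psi'$. By Eq. (5), $\langle\psi',L_+\psi'\rangle=N_1+N_2$. Stability therefore implies, at any density and for every $q$,

$$
\frac{C_{dd}}2\int\frac{dp}{2\pi}\,\frac{p^2q^2}{p^2+q^2}\,|\hat n_1(p)|^2\le N_1+N_2+q^2K . \tag{22}
$$

The densities are bounded in $L^2$, so a subsequence has weak limits $\rho_k$. By Eq. (22), the weight of $|\hat n_1|^2/2\pi$ at $|p|>q$ is at most $4[(N_1+N_2)/q^2+K]/C_{dd}$. Hence $n_1$ converges strongly in $L^2$ on bounded sets.

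Letting $h\to0$ and then $q\to\infty$ in Eq. (22) gives $\rho_1'\in L^2$. In particular, $\rho_1$ is continuous.

The trap prevents loss of mass. Each term of the TF energy is lower semicontinuous along the sequence, the cross term by the local strong convergence of $n_1$. So $(\rho_1,\rho_2)$ is a TF minimizer, and each term converges separately. Both densities therefore converge strongly in $L^2$.

*Local demixing.* Take $f_k=\psi_k\varphi_k$, with $\varphi_k$ smooth and compactly supported. By Eq. (5), the contribution of $L_-(q)$ is $O(h^2)$. Letting $h\to0$ and then $q\to\infty$ gives

$$
\int\Big[(1-\varepsilon_{dd})U_1\rho_1^2\varphi_1^2+2U_{12}\rho_1\rho_2\varphi_1\varphi_2+U_2\rho_2^2\varphi_2^2\Big]dz\ge0 .
$$

Since the $\varphi_k$ are arbitrary and Eq. (21) fails, $\rho_1\rho_2=0$ almost everywhere.

*Contradiction.* A TF minimizer satisfies

$$
z^2-\mu_k+\sum_lg_{kl}\rho_l\ge0, \tag{23}
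$$

with equality where $\rho_k>0$. Thus $\rho_1=(\mu_1-z^2)/g_1$ wherever it is positive. By continuity, it is positive on the whole interval $z^2<\mu_1$.

Species 2 must then lie outside this interval, which requires $\mu_2>\mu_1$. But as $z^2\uparrow\mu_1$, the left side of Eq. (23) for $k=2$ tends to $\mu_1-\mu_2<0$. This is a contradiction. ∎

A dense mixture that is immiscible without dipoles therefore cannot be brought into a stable, flat, mixed state by making $\varepsilon_{dd}$ positive.

The two parameter sets of Ref. [4] have $U_{12}^2/(U_1U_2)\approx1.05$ and $3.07$. For both, the axial minimizers at any fixed $\varepsilon_{dd}>0$ become dynamically unstable at high density. At a given finite density, a violation of Eq. (22) proves instability using only the axial profile.

## IV. CONCLUSIONS

A stable pancake mixture has two Goldstone modes, both at zero temperature and in the Popov equations. The apparent third one has the tunnelling exponent (9) and hardens at the population-dependent threshold (10).

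A jump of the axial spectrum always lies in an interval with no flat ground state. Near the exchange of the species, the dense-limit boundary of the sandwich is Eq. (17), with a triple point at $\lambda=10$. Stable layers with negative dipolar strength have no rotons. For positive strength, Eq. (21) is necessary and sufficient for stability at all densities.

Theorems 2, 4 and 5(a), and the inequality (22), hold at any density. Theorems 1 and 3 and the instability in Theorem 5(b) are asymptotic, and we have not bounded their corrections at the densities of Ref. [4]. The prefactor and temperature dependence of the tunnelling gap remain open, as does the pattern that replaces the flat state for $\varepsilon_{dd}>0$.
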